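\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\wm}{\widetilde m}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[GMRAs of arbitrary multiplicity]{Classifying Generalized Multiresolution Analyses of Arbitrary Multiplicity and Spectral Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baggett, Furst, Merrill and Packer classified the generalized multiresolution analyses (GMRAs) that have finite multiplicity and absolutely continuous spectral measure. We extend the classification to all GMRAs. For Haar measure, and for a large class of singular measures, we also determine exactly which multiplicity functions $m$ and $\wm$, finite or infinite, belong to the core space and the wavelet space of a GMRA. Apart from the consistency equation there is a single obstruction: if $m\equiv\infty$, then $\wm$ cannot be integrable. The inequality behind this obstruction shows that every Parseval wavelet generates a GMRA, which answers a question of Baggett.
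\end{abstract}

\maketitle

\section{Introduction}

Generalized multiresolution analyses (GMRAs) were introduced by Baggett, Medina and Merrill (\cite{BMM}) in order to study wavelets in $L^2(\R^d)$ that have no scaling function. A GMRA is an increasing sequence of subspaces $V_j$, each the dilate of the one before, with dense union and trivial intersection, whose core $V_0$ is invariant under translations. Since only translations and a dilation enter the definition, one can ask for a list of all such structures in all Hilbert spaces.

We use the setting of \cite{BFMP2}. Let $\Gamma$ be a countable abelian group, and let $\alpha$ be an injective endomorphism of $\Gamma$ whose range has finite index $N>1$, with $\bigcap\alpha^n(\Gamma)=\{0\}$. Translations are given by a unitary representation $\pi$ of $\Gamma$ on a separable Hilbert space $\mathcal H\neq\{0\}$, and dilation by a unitary operator $\delta$ with
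\begin{equation}\label{cov}
\delta^{-1}\pi_\gamma\delta=\pi_{\alpha(\gamma)}\qquad(\gamma\in\Gamma).
\end{equation}
The classical case is $\Gamma=\Z^d$ acting in $L^2(\R^d)$, with $\alpha$ an expansive integer matrix. Stone's Theorem attaches a measure class on $\widehat\Gamma$ and a multiplicity function $m$ to $V_0$, and a second multiplicity function $\wm$ to $W_0=V_1\ominus V_0$. They satisfy the consistency equation (\cite{BMM}, \cite{BLMPR})
\begin{equation}\label{consistency}
m(\omega)+\wm(\omega)=\sum_{\alpha^*(\zeta)=\omega}m(\zeta).
\end{equation}

Baggett, Furst, Merrill and Packer (\cite{BFMP2}) classified GMRAs by $m$ and a matrix-valued filter $H$, under two hypotheses: the measure is absolutely continuous with respect to Haar measure, and $m$ is finite almost everywhere. The filters that occur are those whose Ruelle operator is a pure isometry. Their work builds on the direct limit construction of \cite{BLMPR}, where bounded multiplicity functions obeying a condition near the identity are realized, and on a test for purity from \cite{BJ} and \cite{BFMP1}. That test applies as long as $m$ is finite on a set of positive Haar measure. Covariant systems over more general measures were studied by Dutkay and Jorgensen (\cite{DJ}).

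When $m\equiv\infty$, the test fails and Equation (\ref{consistency}) says nothing. The same case is the obstacle in Baggett's problem, which asks whether the spaces of negative dilates of a Parseval wavelet have trivial intersection. Bownik and Rzeszotnik proved that they do if $m\not\equiv\infty$ (\cite{BR09}; see also \cite{Bow}, \cite{BFMP1}), and that they need not for frames that are arbitrarily close to being tight (\cite{BR05}). The problem is listed as open in \cite{BR20}, and we know of no later solution.

In this paper we remove both hypotheses from the classification (Theorem \ref{main}). Once the measure is suitably normalized, parametrizing GMRAs by pure filters follows the lines of \cite{BFMP2}. The main work is to decide which parameters occur. In the absolutely continuous case the answer is that functions $m\not\equiv0$ and $\wm$ with values in $\{0,1,\dots,\infty\}$ come from a GMRA if and only if they satisfy (\ref{consistency}) and
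\begin{equation}\label{identity}
(N-1)\int_{\widehat\Gamma}m=\int_{\widehat\Gamma}\wm\qquad\text{in }[0,\infty].
\end{equation}
If $m$ is known to be integrable, (\ref{identity}) is just the integral of (\ref{consistency}). What is new is that integrability of $\wm$ forces that of $m$, and that every nonintegrable $\wm$ occurs together with $m\equiv\infty$. We prove a corresponding result for every ergodic $\alpha^*$-invariant probability measure that is quasi-invariant under $\ker\alpha^*$. For the remaining measure classes we obtain the classification, but we do not determine which multiplicity functions occur.

Section \ref{filters} defines filters for arbitrary measures and multiplicities. In Section \ref{inequality} we prove the inequality on which (\ref{identity}) rests, and in Section \ref{construction} we construct GMRAs for all the multiplicity functions that it allows. The classifying set is described in Section \ref{classification}. In Section \ref{parseval} we answer Baggett's question affirmatively, in $L^2(\R^d)$ and in every other Hilbert space carrying operators as in (\ref{cov}). Section \ref{examples} contains examples.

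\section{Measures, multiplicities and filters}\label{filters}

\begin{definition}
A {\bf GMRA} relative to $\pi$ and $\delta$ is a sequence $\{V_j\}_{j\in\Z}$ of closed subspaces of $\mathcal H$ such that $V_j\subseteq V_{j+1}=\delta(V_j)$, the union is dense, the intersection is $\{0\}$, and $V_0$ is invariant under $\pi$. Two GMRAs are {\bf equivalent} if some unitary operator carries $\pi$, $\delta$ and each $V_j$ of the first to those of the second.
\end{definition}

We write $T$ for the dual endomorphism $\alpha^*(\omega)=\omega\circ\alpha$. It maps $\widehat\Gamma$ onto itself and is $N$-to-one. Using a Borel cross-section, we list the preimages of each point in a Borel way. The {\bf saturation} of a set $E$ is $[E]=\bigcup_{j,k\geq0}T^{-k}T^jE$.

\begin{definition}
A Borel probability measure $\mu$ on $\widehat\Gamma$ is {\bf admissible} if, for Borel sets $E$, we have $\mu(E)=0$ exactly when $\mu(TE)=0$. A {\bf spectral pair} $(\mu,m)$ consists of an admissible $\mu$ and a Borel function $m:\widehat\Gamma\to\{0,1,\dots,\infty\}$ such that the saturation of $\{m>0\}$ has full measure.
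\end{definition}

For admissible $\mu$, saturations of null sets are null, and $\mu$ is equivalent to the measure $E\mapsto\int\#(E\cap T^{-1}\omega)\,d\mu(\omega)$. So there is a Borel function $p>0$ for which
\begin{equation}\label{transfer}
\int\phi\,d\mu=\int\LL\phi\,d\mu,\qquad\text{where}\quad
\LL\phi(\omega)=\sum_{T\zeta=\omega}p(\zeta)\phi(\zeta).
\end{equation}
The measure $\mu$ is $T$-invariant exactly when $\LL1=1$. We call $\mu$ {\bf ergodic} if it is both invariant and ergodic for $T$. In that case $(\mu,m)$ is a spectral pair whenever $m\not\equiv0$. Identities between functions are always meant almost everywhere.

Haar measure is admissible and invariant, with $p=1/N$. For this measure $\LL^n$ annihilates each character $\gamma\notin\alpha^n(\Gamma)$, so $\LL^n\phi\to\int\phi$ in $L^1$. Hence its tail $\sigma$-algebra is trivial, and it is ergodic.

Put $V_\omega=\CC^{m(\omega)}$, where $\CC^\infty=\ell^2$. Let $L^2(\mu,m)$ be the space of square integrable functions with $f(\omega)\in V_\omega$, on which $\Gamma$ acts by $\pi_\gamma f(\omega)=\omega(\gamma)f(\omega)$. We use the standard facts on direct integrals and multiplicity (\cite{Dix}) without further comment.

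\begin{lemma}\label{pair}
Every unitary representation of $\Gamma$ on a nonzero separable Hilbert space is equivalent to the one on $L^2(\mu,m)$ for some spectral pair. The representation determines the class of $\mu$, and it determines $m$ almost everywhere.
\end{lemma}

\begin{proof}
Let $\nu$ and $m_0\geq1$ be the finite measure and the multiplicity function given by Stone's Theorem. Let $\mu$ be a probability measure that is a sum of positive multiples of all the finite measures
\[
E\mapsto\int\#(E\cap T^{-j}T^k\omega)\,d\nu(\omega),\qquad j,k\geq0.
\]
Then $\mu(E)=0$ if and only if $\nu([E])=0$. Since $[TE]=[E]$, the measure $\mu$ is admissible, and $\nu\ll\mu$. Set $m=m_0$ where $d\nu/d\mu>0$, and $m=0$ elsewhere. The complement of $[\{m>0\}]$ is saturated and $\nu$-null, hence $\mu$-null.

If $(\mu',m')$ is another such pair, then $\nu$ is equivalent to the restriction of $\mu'$ to $\sigma=\{m'>0\}$. The saturation of $[E]\cap\sigma$ is $[E]\cap[\sigma]$, so again $\mu'(E)=0$ if and only if $\nu([E])=0$. Thus $\mu'\sim\mu$, and $m'=m$ by uniqueness of multiplicity.
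\end{proof}

From now on we fix one measure in each admissible class, taking the ergodic one if there is one. By the lemma, a representation has absolutely continuous spectral measure exactly when its $\mu$ is Haar measure.

Let $m'$ be a second Borel function with values in $\{0,1,\dots,\infty\}$. A bounded operator $S:L^2(\mu,m')\to L^2(\mu,m)$ is {\bf covariant} if $S\pi_\gamma=\pi_{\alpha(\gamma)}S$ for all $\gamma$. To describe these operators, set
\[
V^\sharp_\omega=\bigoplus_{T\zeta=\omega}V_\zeta,\qquad
f^\sharp(\omega)=\bigl(\sqrt{p(\zeta)}\,f(\zeta)\bigr)_{T\zeta=\omega}.
\]
By (\ref{transfer}), $f\mapsto f^\sharp$ is a unitary operator from $L^2(\mu,m)$ onto $\int^\oplus V_\omega^\sharp\,d\mu$. It turns $\pi_{\alpha(\gamma)}$ into multiplication by $\omega(\gamma)$, so $S$ is covariant if and only if $f\mapsto(Sf)^\sharp$ is decomposable. The covariant operators are therefore the {\bf Ruelle operators}
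\[
S_Bf(\zeta)=B(\zeta)f(T\zeta),\qquad B(\zeta):\CC^{m'(T\zeta)}\to V_\zeta,
\]
for which the column $B^\sharp(\omega)=(\sqrt{p(\zeta)}B(\zeta))_{T\zeta=\omega}$ is Borel and essentially bounded. We have $(S_Bf)^\sharp=B^\sharp f$ and $S_B^*f=(B^\sharp)^*f^\sharp$.

\begin{definition}
A {\bf filter} relative to $(\mu,m)$ is a Borel field of operators $H(\zeta):V_{T\zeta}\to V_\zeta$ such that $H^\sharp(\omega)$ is an isometry, that is,
\[
\sum_{T\zeta=\omega}p(\zeta)H(\zeta)^*H(\zeta)=I.
\]
Its {\bf type} is $(m,\wm)$, where $\wm(\omega)$ is the codimension of the range of $H^\sharp(\omega)$. A {\bf complementary filter} is a Borel field $G(\zeta):\CC^{\wm(T\zeta)}\to V_\zeta$ for which the row $[H^\sharp(\omega)\ G^\sharp(\omega)]$ is unitary. We call $H$ {\bf pure} if the ranges of the isometries $S_H^n$ have trivial intersection, or equivalently if $S_H^{*n}\to0$ strongly.
\end{definition}

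Our matrices are the transposes of those in \cite{BFMP2}. Complementary filters exist by the Gram--Schmidt process, and they satisfy $S_HS_H^*+S_GS_G^*=I$. The type of a filter satisfies (\ref{consistency}), but where $m$ is infinite, $\wm$ depends on $H$ and not only on $m$.

Given a GMRA, identify $V_0$ with $L^2(\mu,m)$ by Lemma \ref{pair}. Then $\delta^{-1}|_{V_0}$ is a covariant isometry, so it equals $S_H$ for a filter $H$. This filter is pure because $\bigcap V_j=\{0\}$. The space $\delta^{-1}W_0$ is the range of $S_G$, so $S_G^*\delta^{-1}$ identifies $\pi|_{W_0}$ with the representation on $L^2(\mu,\wm)$. Thus the type of $H$ is the pair of multiplicity functions of the GMRA.

\section{An inequality for multiplicity functions}\label{inequality}

Since we may not assume that $m$ is finite, we cannot count dimensions in (\ref{consistency}). We work instead with positive operators $C$ of finite rank and the quantity $\log\det(I+sC)$, which grows like $\rank(C)\log s$. The idea is borrowed from information theory, where this quantity measures the information in a Gaussian vector observed through noise.

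Let $P_1,\dots,P_N$ be mutually orthogonal projections on a Hilbert space with sum $I$, and let $p_1,\dots,p_N>0$ have sum $1$. For $s>0$ and $C\geq0$ of finite rank, define $C^\circ=\sum_ip_i^{-1}P_iCP_i$ and
\[
\Delta_s(C)=\log\det(I+sC)-\sum_ip_i\log\det(I+sp_i^{-1}P_iCP_i).
\]
For $0<q<1$ put $c_s(q)=\log(1+s)-q\log(1+s/q)$. This is positive by Bernoulli's inequality.

\begin{lemma}\label{gap}
Let $C$, $C'$ and $C_n$ be positive operators of finite rank.
\begin{enumerate}
\item $C\leq C^\circ$.
\item If $C\leq C'$, then $0\leq\Delta_s(C)\leq\Delta_s(C')$.
\item If the $C_n$ increase and $\sup_n\langle C_nv,v\rangle\geq\|v\|^2$ for every $v$, then
\[
\lim_n\Delta_s(C_n)\geq\sum_ic_s(p_i)\rank P_i,
\]
where either side may be infinite.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim is the Cauchy--Schwarz inequality
\[
\Bigl\|\sum_iC^{1/2}P_iv\Bigr\|^2\leq\sum_ip_i^{-1}\|C^{1/2}P_iv\|^2.
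\]
The derivative of $\Delta_s$ at $C$ in a finite rank direction $D\geq0$ is
\[
s\tr\Bigl(D\bigl[(I+sC)^{-1}-(I+sC^\circ)^{-1}\bigr]\Bigr),
\]
which is nonnegative by the first claim. Since $\Delta_s(0)=0$, the second claim follows.

For the third, fix $t>0$. The operators $R_n=(I+tC_n)^{-1}$ decrease to a strong limit $R$. For any vector $u$ and $n\geq k$,
\[
\langle u,R_nu\rangle=\|R_nu\|^2+t\langle C_nR_nu,R_nu\rangle
\geq\|R_nu\|^2+t\langle C_kR_nu,R_nu\rangle.
\]
Letting $n\to\infty$ and then $k\to\infty$ gives $\langle u,Ru\rangle\geq(1+t)\|Ru\|^2$. Hence $\|R\|\leq1/(1+t)$.

Let $Q$ be a projection of finite rank that commutes with each $P_i$, and choose $n$ with $\|R_nQ\|\leq1/t$. The operator $X=tC_n^{1/2}R_nQ$ satisfies
\[
X^*X=tQ(R_n-R_n^2)Q\leq I.
\]
So $M_t=C_n^{1/2}X=(I-R_n)Q$ has $M_tM_t^*\leq C_n$ and $\|M_t-Q\|\leq1/t$. The rank of $M_t$ is at most that of $Q$, and therefore $M_tM_t^*\to Q$ in trace norm as $t\to\infty$. By the second claim,
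\[
\lim_n\Delta_s(C_n)\geq\lim_{t\to\infty}\Delta_s(M_tM_t^*)=\Delta_s(Q)=\sum_ic_s(p_i)\rank(P_iQ).
\]
Now take the supremum over $Q$.
\end{proof}

In the next theorem the operators are not required to be isometries. This will matter in Section \ref{parseval}.

\begin{theorem}\label{dimension}
Let $\mu$ be admissible and invariant, and let $m$ and $m'$ take values in $\{0,1,\dots,\infty\}$. Suppose that $S:L^2(\mu,m)\to L^2(\mu,m)$ and $S':L^2(\mu,m')\to L^2(\mu,m)$ are covariant, that $SS^*+S'S'^*=I$, and that $S^{*n}\to0$ strongly. Then
\[
\int\Bigl(\frac1p-1\Bigr)m\,d\mu\leq\int m'\,d\mu.
\]
\end{theorem}

\begin{proof}
We may assume that $m'$ is integrable. Write $S=S_H$ and $S'=S_G$. The row $\Theta(\omega)=[H^\sharp(\omega)\ G^\sharp(\omega)]$ satisfies $\Theta\Theta^*=I$, so it is a contraction. Define operators $C_n(\zeta)$ on $V_\zeta$ and $D_n(\omega)$ on $V^\sharp_\omega$ by $C_0=0$ and
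\begin{align*}
C_{n+1}(\zeta)&=H(\zeta)C_n(T\zeta)H(\zeta)^*+G(\zeta)G(\zeta)^*,\\
D_n(\omega)&=\Theta(\omega)\bigl(C_n(\omega)\oplus I_{m'(\omega)}\bigr)\Theta(\omega)^*.
\end{align*}
By induction, both sequences are positive, increasing and of finite rank almost everywhere. We will apply Lemma \ref{gap} in $V^\sharp_\omega$, using the projections onto the summands $V_\zeta$ and the weights $p(\zeta)$. These weights have sum $1$ because $\mu$ is invariant. The diagonal blocks of $D_n(\omega)$ are $p(\zeta)C_{n+1}(\zeta)$, so
\begin{equation}\label{blocks}
D_n(\omega)^\circ=\bigoplus_{T\zeta=\omega}C_{n+1}(\zeta).
\end{equation}

We first bound $\Delta_s(D_n)$ from above. Put $\phi_n=\log\det(I+sC_n)$. By (\ref{blocks}), and because $\Theta$ is a contraction,
\[
\LL\phi_{n+1}+\Delta_s(D_n)=\log\det(I+sD_n)\leq\phi_n+m'\log(1+s).
\]
All the terms are nonnegative, so (\ref{transfer}) and induction show that every $\phi_n$ is integrable. Integrating, and using $\phi_{n+1}\geq\phi_n$, we obtain
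\begin{equation}\label{upper}
\int\Delta_s(D_n)\,d\mu\leq\log(1+s)\int m'\,d\mu\qquad\text{for all }n.
\end{equation}

Next we verify the hypothesis of Lemma \ref{gap}(3). For $f\in L^2(\mu,m)$ let $q_n(f)=\int\langle C_nf,f\rangle\,d\mu\in[0,\infty]$. By (\ref{blocks}) and Lemma \ref{gap}(1),
\[
q_{n+1}(f)\geq\int\langle D_nf^\sharp,f^\sharp\rangle\,d\mu=q_n(S^*f)+\|S'^*f\|^2.
\]
Since $\|S'^*f\|^2=\|f\|^2-\|S^*f\|^2$, induction shows that the middle term is at least $\|f\|^2-\|S^{*(n+1)}f\|^2$. Thus
\begin{equation}\label{lower}
\int\sup_n\langle D_nf^\sharp,f^\sharp\rangle\,d\mu\geq\|f\|^2.
\end{equation}
Consider the Borel set of pairs $(\omega,v)$ in which $v\in V_\omega^\sharp$ is a unit vector with $\sup_n\langle D_n(\omega)v,v\rangle<1$. By the Jankov--von Neumann theorem (\cite[Theorem 18.1]{Kec}), it has a measurable selection over its projection to $\widehat\Gamma$. Take $f^\sharp$ to be this selection, extended by zero. Then (\ref{lower}) shows that the projection is a null set.

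So Lemma \ref{gap}(3) applies to $\{D_n(\omega)\}$ for almost every $\omega$. With (\ref{upper}) and monotone convergence, it gives
\[
\int\sum_{T\zeta=\omega}\frac{c_s(p(\zeta))}{\log(1+s)}\,m(\zeta)\,d\mu(\omega)\leq\int m'\,d\mu.
\]
As $s\to\infty$ the fraction tends to $1-p(\zeta)>0$, so the integrand tends to $\LL((1/p-1)m)$. Fatou's Lemma and (\ref{transfer}) finish the proof.
\end{proof}

\begin{cor}\label{finite}
Let $\mu$ be admissible and invariant, and suppose there is a pure filter of type $(m,\wm)$. If $\wm$ is integrable, then $m$ is finite almost everywhere. If $\mu$ is Haar measure, then (\ref{identity}) holds.
\end{cor}

\begin{proof}
Apply the theorem to $S_H$ and $S_G$. The first claim follows because $p<1$. For Haar measure we get $(N-1)\int m\leq\int\wm$, which proves (\ref{identity}) when $\int m=\infty$. When $\int m<\infty$, integrate (\ref{consistency}).
\end{proof}

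\section{Construction of GMRAs with given multiplicities}\label{construction}

We use Theorem 5 of \cite{BLMPR}, which makes no assumption on spectral measures or multiplicities. It says that if $\rho$ is a unitary representation of $\Gamma$ on a Hilbert space $\mathcal K$, and $S$ is a pure isometry of $\mathcal K$ with $S\rho_\gamma=\rho_{\alpha(\gamma)}S$, then there is a GMRA with $V_0=\mathcal K$, $\pi|_{V_0}=\rho$ and $\delta^{-1}|_{V_0}=S$. Taking $S=S_H$ for a pure filter $H$, we get the {\bf canonical GMRA} $\{V_j^{\mu,m,H}\}$. What remains is to find pure filters of a given type.

\begin{prop}\label{permutation}
Let $\mu$ be admissible and ergodic. If $m$ and $\wm$ satisfy (\ref{consistency}) and $m\not\equiv\infty$, then there is a pure filter of type $(m,\wm)$.
\end{prop}

\begin{proof}
After discarding a saturated null set, we may assume that (\ref{consistency}) holds everywhere. Let $Z$ be the set of pairs $(\omega,i)$ with $i$ an integer and $1\leq i\leq m(\omega)$, and define $\widetilde Z$ from $\wm$ in the same way. By (\ref{consistency}) there is a bijection $\theta:Z\to Z\sqcup\widetilde Z$ that sends points over $\zeta$ to points over $T\zeta$. We can take it to be Borel, since the terms of (\ref{consistency}) have only countably many possible values.

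Regard elements of $L^2(\mu,m)$ as functions on $Z$. Let $H^\sharp(\omega)$ send the basis vector $(\omega,i)$ of $V_\omega$ to the basis vector $\theta^{-1}(\omega,i)$ of $V^\sharp_\omega$. Then $H$ is a filter of type $(m,\wm)$. A function in the range of every $S_H^n$ is supported in
\[
Z_\infty=\{z\in Z:\theta^nz\in Z\text{ for all }n\geq1\}.
\]
Let $k(\omega)$ be the number of points of $Z_\infty$ over $\omega$. Since $\theta^{-1}(Z_\infty)=Z_\infty$, we have $k(\omega)=\sum_{T\zeta=\omega}k(\zeta)$. In particular $k\leq k\circ T$, so $k$ is constant by invariance and ergodicity, and then $k=Nk$. The constant is finite because $k\leq m$. Hence $k=0$, and $H$ is pure.
\end{proof}

For $m\equiv\infty$ we use a Baire category argument. We give the set of pairs $(H,G)$ of a fixed type the strong operator topology of the unitary operators $[S_H\ S_G]$.

\begin{prop}\label{generic}
Let $\mu$ be admissible and ergodic, let $m\equiv\infty$, and suppose that $\int\wm\,d\mu=\infty$. Then the pairs with $H$ pure form a nonempty dense $G_\delta$ subset of the pairs $(H,G)$ of type $(m,\wm)$.
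\end{prop}

\begin{proof}
Here $V^\sharp_\omega=(\ell^2)^N$. Let $\mathcal X$ be the set of Borel fields of isometries
\[
\Xi(\omega):(\ell^2)^N\to\ell^2\oplus\CC^{\wm(\omega)}.
\]
It is a nonempty, strongly closed set of isometries between two separable direct integrals, and so it is a Polish space. Let $Y_\Xi f$ be the $\ell^2$ component of $\Xi f^\sharp$. This defines a contraction $Y_\Xi$ on $L^2(\mu,m)$.

Let $\mathcal U$ be the set of $\Xi$ that are unitary, and $\mathcal S$ the set of $\Xi$ with $Y_\Xi^n\to0$ strongly. The elements of $\mathcal U$ correspond homeomorphically to the pairs $(H,G)$ by $\Xi^*=[H^\sharp\ G^\sharp]$, and then $Y_\Xi=S_H^*$. So it suffices to prove that $\mathcal U$ and $\mathcal S$ are both dense $G_\delta$ sets in $\mathcal X$. They are $G_\delta$ sets, since they are defined by the conditions $\inf_f\|\Xi f^\sharp-u\|=0$ and $\inf_n\|Y_\Xi^ng\|=0$ respectively, where $u$ and $g$ run through countable dense sets.

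To prove density, fix $\Xi_0\in\mathcal X$. For an integer $K\geq1$, write $\ell^2=\bigoplus_{j\geq0}\mathcal E_j$, where $\mathcal E_0$ is spanned by the first $K$ basis vectors and the other $\mathcal E_j$ have infinite dimension. We refer to $\mathcal E_j^N$ as level $j$. Level $0$ and its image under $\Xi_0(\omega)$ both have infinite codimension, so some element of $\mathcal U$ agrees with $\Xi_0$ on level $0$. These elements converge to $\Xi_0$ as $K\to\infty$. Hence $\mathcal U$ is dense.

We now build an element $\Xi$ of $\mathcal S$ for each $K$, one level at a time. Let $Q$ be the projection of $\ell^2\oplus\CC^{\wm(\omega)}$ onto the coordinates of index at most $K$ in each summand. Put $r=1-1/K$, and let $B$ be the restriction of $rQ\Xi_0$ to level $0$. Fix isometries $\iota_j:\mathcal E_j^N\to\mathcal E_{j+1}$, and on level $0$ set
\[
\Xi=B+\iota_0(I-B^*B)^{1/2}.
\]
If $f$ has only finitely many nonzero coordinates, then $Bf^\sharp\to\Xi_0f^\sharp$ as $K\to\infty$, and so the orthogonal second term tends to $0$. Consequently, any isometric extensions to the other levels will converge to $\Xi_0$.

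Let $e_k$ be the $k$th basis vector of $\CC^{\wm(\omega)}$, which exists for $\omega$ in $\widetilde\sigma_k=\{\wm\geq k\}$. Each level $j\geq1$ will be mapped isometrically into $\mathcal E_{j+1}$ or into $\mathcal E_{j+1}\oplus\CC e_k$, and each index $k>K$ will be used for at most one level. The images of the levels are then orthogonal, so that $\Xi\in\mathcal X$. Write $Y=Y_\Xi$ and $\mathcal M_j=L^2(\mu;\mathcal E_j)$. For $j\geq1$ we will have $Y\mathcal M_j\subseteq\mathcal M_{j+1}$.

Suppose that $j\geq1$ is the first level not yet treated, that $g\in\mathcal M_j$, and that $k>K$ is unused. Put $\phi(\omega)=\|g(\omega)\|^2$. By the ergodic theorem there is an $n\geq1$ with
\[
\int_{\widetilde\sigma_k}\LL^n\phi\,d\mu=\int(\chi_{\widetilde\sigma_k}\circ T^n)\,\phi\,d\mu\geq\tfrac12\mu(\widetilde\sigma_k)\|g\|^2.
\]
Set $\Xi=\iota_i$ on the levels $j\leq i<j+n-1$. Then $v=(Y^{n-1}g)^\sharp$ takes values in level $j+n-1$, and $\|v(\omega)\|^2=\LL^n\phi(\omega)$. On this level, for $\omega\in\widetilde\sigma_k$, let $\Xi(\omega)$ send $v(\omega)$ to $\|v(\omega)\|e_k$ and agree with $\iota_{j+n-1}$ on the orthogonal complement of $v(\omega)$. For other $\omega$ use $\iota_{j+n-1}$. Then
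\[
\|Y^ng\|^2\leq\bigl(1-\tfrac12\mu(\widetilde\sigma_k)\bigr)\|g\|^2.
\]
We can repeat this step with $Y^ng$ and the next unused index. Since $\sum_k\mu(\widetilde\sigma_k)=\int\wm\,d\mu=\infty$, finitely many repetitions make some iterate of $g$ as small as we like.

Choose a sequence $g_1,g_2,\dots$ in $\bigcup_{j\geq1}\mathcal M_j$ that contains a dense subset of each of these spaces and repeats each of its terms infinitely often. At stage $i$, first put $\Xi=\iota_j$ on finitely many more levels, if necessary, so that $g_i$ or one of its iterates lies in the space $\mathcal M_j$ of the first untreated level. Then use the preceding paragraph to arrange that $\|Y^ng_i\|<1/i$ for some $n$. In the end $\Xi$ is defined on all levels, and $Y^n\to0$ strongly on $\bigoplus_{j\geq1}\mathcal M_j$.

Finally, if $f\in\mathcal M_0$, then $Yf=f'+f''$ with $f'\in\mathcal M_0$, $\|f'\|\leq r\|f\|$ and $f''\in\mathcal M_1$. So $\lim_n\|Y^nf\|=\lim_n\|Y^nf'\|$. By iteration this limit is at most $r^i\|f\|$ for every $i$. Thus $\Xi\in\mathcal S$, and $\mathcal S$ is dense.
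\end{proof}

\begin{theorem}\label{range}
Let $\mu$ be admissible and ergodic, and let $m\not\equiv0$ and $\wm$ be Borel functions with values in $\{0,1,\dots,\infty\}$. There is a GMRA with measure $\mu$ and multiplicity functions $m$ and $\wm$ if and only if
\begin{enumerate}
\item the consistency equation (\ref{consistency}) holds, and
\item $\int\wm\,d\mu=\infty$ in case $m\equiv\infty$.
\end{enumerate}
For Haar measure, the second condition may be replaced by Equation (\ref{identity}).
\end{theorem}

\begin{proof}
Necessity follows from Section \ref{filters} and Corollary \ref{finite}. For sufficiency, take the canonical GMRA of a filter given by Proposition \ref{permutation} or Proposition \ref{generic}. For Haar measure, (\ref{identity}) is necessary by Corollary \ref{finite}, and it implies the second condition.
\end{proof}

\section{A classifying set for all GMRAs}\label{classification}

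The next definition and proposition carry over from \cite{BFMP2}, with Lemma \ref{pair} accounting for the measure.

\begin{definition}
Filters $H$ and $H'$ relative to $(\mu,m)$ are {\bf equivalent} if there is a Borel field of unitary operators $A(\omega)$ on $V_\omega$ with
\[
H'(\omega)=A(\omega)H(\omega)A(T\omega)^*.
\]
\end{definition}

This says that $S_{H'}=AS_HA^*$. Equivalence therefore preserves both type and purity.

\begin{prop}\label{equiv}
Two GMRAs with parameters $(\mu,m,H)$ and $(\mu',m',H')$ are equivalent if and only if $\mu=\mu'$, $m=m'$, and $H$ is equivalent to $H'$.
\end{prop}

\begin{proof}
An equivalence restricts to a unitary operator $A:V_0\to V_0'$ that intertwines the translations and the inverse dilations. By Lemma \ref{pair} the spectral pairs agree. Then $A$ is decomposable, and $AS_H=S_{H'}A$.

Conversely, given such an $A$, the unitary operators $\delta'^nA\delta^{-n}:V_n\to V_n'$, for $n\geq0$, extend one another. They intertwine the translations by (\ref{cov}), and their common extension to $\mathcal H$ is an equivalence.
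\end{proof}

For ergodic $\mu$ and $m\not\equiv\infty$, the filters that are not pure have a normal form. Let $\mathcal B$ be the Borel $\sigma$-algebra, and let $\mathcal T=\bigcap_nT^{-n}\mathcal B$ be the tail $\sigma$-algebra.

\begin{definition}
A filter $H$ is a {\bf tail eigenfilter} if, for some finite $k\geq1$, we have $m\geq k$ and the first $k$ columns of $H(\omega)$ are $\binom{U(\omega)}{0}$, where $U$ is a $\mathcal T$-measurable function into the $k\times k$ unitary matrices.
\end{definition}

If $\mathcal T$ is trivial, as it is for Haar measure, then $U$ is constant and can be diagonalized. A tail eigenfilter is then equivalent to an eigenfilter in the sense of \cite{BFMP2}, and $S_H$ has an eigenvector. The Haar case of the following result is Theorem 3 of \cite{BFMP1}, and the use of reverse martingales comes from that paper and \cite{BLMPR}.

\begin{prop}\label{eigen}
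Let $\mu$ be admissible and ergodic, and let $m\not\equiv\infty$. A filter fails to be pure if and only if it is equivalent to a tail eigenfilter.
\end{prop}

\begin{proof}
Write $\EE_n$ and $\EE$ for conditional expectation onto $T^{-n}\mathcal B$ and $\mathcal T$. Then $\EE_n\phi=(\LL^n\phi)\circ T^n$, and this tends to $\EE\phi$ in $L^1$. Composition with $T$ commutes with $\EE$ and maps $L^2(\mathcal T)$ onto itself. So the Ruelle operator of a tail eigenfilter maps $L^2(\mathcal T;\CC^k)$ onto itself, and is not pure.

Conversely, write $S=S_H$, and suppose that the intersection $\mathcal R$ of the ranges of the $S^n$ is nonzero. With inner products taken pointwise, the filter equation gives
\begin{equation}\label{gram}
\EE_n\langle S^nf,S^ng\rangle=\langle f,g\rangle\circ T^n.
\end{equation}
Each function in $L^\infty(\mathcal T)$ factors through every $T^n$, so $\mathcal R$ is a module over $L^\infty(\mathcal T)$. By multiplicity theory it has generators $F_1,F_2,\dots$ with $\EE\langle F_i,F_j\rangle=\delta_{i,j}\chi_{\{k\geq i\}}$, where the $\mathcal T$-measurable function $k$ is determined by the module. Since $S\mathcal R=\mathcal R$, Equation (\ref{gram}) shows that the $SF_i$ are generators of the same kind, with $k\circ T$ in place of $k$. Hence $k=k\circ T$, and $k$ is a nonzero constant.

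For finite $l\leq k$, the Gram matrix of $S^{*n}F_1,\dots,S^{*n}F_l$ at the point $T^n\omega$ is $[\EE_n\langle F_i,F_j\rangle](\omega)$, which tends to the identity in $L^1$. Since $\mu$ is invariant, it follows that $m\geq l$ almost everywhere. So $k$ is finite and $m\geq k$.

Let $F$ be the matrix with columns $F_1,\dots,F_k$, and put $\Phi=F^*F$, so that $\EE\Phi=I$. Applying $S^n$ to the columns gives $S^nF=FU_n$ for a $\mathcal T$-measurable matrix $U_n$. By (\ref{gram}),
\[
\Phi\circ T^n=U_n^*(\EE_n\Phi)U_n.
\]
Applying $\EE$ shows that $U_n$ is unitary. Therefore
\[
\int\|\Phi-I\|\,d\mu=\int\|\EE_n\Phi-I\|\,d\mu\to0,
\]
and the columns of $F(\omega)$ are orthonormal. Complete them to a Borel field of unitary matrices $A(\omega)^*$. Since $H(\omega)F(T\omega)=F(\omega)U_1(\omega)$, the filter $A(\omega)H(\omega)A(T\omega)^*$ is a tail eigenfilter.
\end{proof}

Let $\mathcal P$ be the set of triples $(\mu,m,[H])$, where $(\mu,m)$ is a spectral pair and $[H]$ is an equivalence class of pure filters relative to it.

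\begin{theorem}\label{main}
The map $(\mu,m,[H])\mapsto\{V_j^{\mu,m,H}\}$ induces a bijection from $\mathcal P$ onto the set of equivalence classes of all GMRAs.

Suppose further that $\mu$ is ergodic, as it is for every GMRA with absolutely continuous spectral measure, and let $m\not\equiv0$ and $\wm$ satisfy (\ref{consistency}).
\begin{enumerate}
\item If $m\not\equiv\infty$, then pure filters of type $(m,\wm)$ exist, and they are exactly the filters of that type that are not equivalent to a tail eigenfilter.
\item If $m\equiv\infty$ and $\int\wm\,d\mu<\infty$, then no filter of type $(m,\wm)$ is pure.
\item If $m\equiv\infty$ and $\int\wm\,d\mu=\infty$, then $H$ is pure for a nonempty dense $G_\delta$ set of pairs $(H,G)$ of type $(m,\wm)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{equiv} the map is well defined and injective. We saw in Section \ref{filters} that every GMRA has a spectral pair and a pure filter. By Proposition \ref{equiv} it is equivalent to the canonical GMRA with those parameters, so the map is onto. Statement (1) is Propositions \ref{permutation} and \ref{eigen}, statement (2) follows from Corollary \ref{finite}, and statement (3) is Proposition \ref{generic}.
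\end{proof}

The classifying set of \cite{BFMP2} is the part of $\mathcal P$ in which $\mu$ is Haar measure and $m$ is finite.

\section{Parseval wavelets and the trivial intersection property}\label{parseval}

Vectors $\psi_1,\dots,\psi_L$ in $\mathcal H$ form a {\bf Parseval wavelet} if
\[
\sum_{j\in\Z}\sum_{\gamma\in\Gamma}\sum_{l=1}^L|\langle f,\delta^j\pi_\gamma\psi_l\rangle|^2=\|f\|^2\qquad\text{for all }f\in\mathcal H.
\]
Let $V_j$ be the closed span of the vectors $\delta^i\pi_\gamma\psi_l$ with $i<j$. We cannot apply Theorem \ref{dimension} to $\delta^{-1}|_{V_0}$, since the purity of this isometry is the point at issue. We apply it instead to a contraction built from the frame operator. The square root construction used for this is a standard device of dilation theory; for dilations of Parseval wavelets themselves, see \cite{DHPS}.

\begin{theorem}\label{baggett}
For every Parseval wavelet $\psi_1,\dots,\psi_L$, the spaces $V_j$ form a GMRA. In particular, $\bigcap V_j=\{0\}$. Its spectral measure is absolutely continuous, and with respect to Haar measure,
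\[
\int_{\widehat\Gamma}m\leq\frac{L}{N-1}.
\]
\end{theorem}

\begin{proof}
Let $\mu$ be Haar measure, and define a contraction $\Lambda:\mathcal H\to L^2(\mu;\CC^L)$ by
\[
(\Lambda f)_l(\omega)=\sum_\gamma\langle f,\pi_\gamma\psi_l\rangle\,\omega(\gamma).
\]
It intertwines the two actions of $\Gamma$, and the Parseval identity reads
\begin{equation}\label{pars}
\|f\|^2=\sum_{j\in\Z}\|\Lambda\delta^jf\|^2.
\end{equation}

Let $P$ be the projection-valued measure of $\pi$, and let $\mathcal H_{ac}$ consist of the vectors annihilated by $P(E)$ for every Haar null set $E$. This subspace contains the range of $\Lambda^*$, and so it contains each $\pi_\gamma\psi_l$. By (\ref{cov}), we have $\delta^{-1}P(E)\delta=P(T^{-1}E)$, and hence $P(E)\leq\delta^{-1}P(TE)\delta$. So $\mathcal H_{ac}$ is invariant under $\delta$ and $\delta^{-1}$, and must equal $\mathcal H$.

Now let
\[
A=\sum_{j\geq1}\delta^{-j}\Lambda^*\Lambda\delta^j=I-\sum_{j\geq0}\delta^j\Lambda^*\Lambda\delta^{-j}.
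\]
The first expression shows that $\ker A=V_0^\perp$, so the range of $A^{1/2}$ is a dense subspace of $V_0$. The second, with (\ref{cov}), shows that $A$ commutes with $\pi$. Thus $V_0$ is invariant under $\pi$, and we may identify it with $L^2(\mu,m)$. Since
\[
\|A^{1/2}f\|^2=\|A^{1/2}\delta f\|^2+\|\Lambda\delta f\|^2,
\]
the formulas
\[
YA^{1/2}f=A^{1/2}\delta f,\qquad Y'A^{1/2}f=\Lambda\delta f
\]
define contractions $Y:V_0\to V_0$ and $Y':V_0\to L^2(\mu;\CC^L)$ with $Y^*Y+Y'^*Y'=I$. Their adjoints are covariant because $\delta\pi_{\alpha(\gamma)}=\pi_\gamma\delta$. Moreover,
\[
\|Y^nA^{1/2}f\|^2=\sum_{j>n}\|\Lambda\delta^jf\|^2\to0,
\]
so $Y^n\to0$ strongly. Theorem \ref{dimension}, with $S=Y^*$, $S'=Y'^*$ and $m'\equiv L$, gives $(N-1)\int m\leq L$.

In particular $m$ is finite, so Proposition \ref{eigen} applies to the filter of the covariant isometry $\delta^{-1}|_{V_0}$. If $\bigcap V_j\neq\{0\}$, this isometry has an eigenvector $f\neq0$, with eigenvalue of modulus one. All the terms on the right of (\ref{pars}) are then equal, which is impossible. The other properties of a GMRA are immediate.
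\end{proof}

Thus the two hypotheses of \cite{BFMP2} hold automatically for any GMRA that comes from a Parseval wavelet, and in particular from an orthonormal one. In the orthonormal case $\wm\equiv L$, so the bound is attained, by (\ref{identity}). The example in \cite{BR05} shows that tightness of the frame cannot be relaxed.

\begin{remark}
For a single dyadic wavelet in $L^2(\R)$, the bound has a second proof. The fibers $A(\xi)$ of $A$ act on $\ell^2(\xi+\Z)$. By Calder\'on's formula their diagonal entries are $\sum_{j\geq1}|\widehat\psi(2^j(\xi+k))|^2$, so $\tr A(\xi)$ is integrable over $[0,1]$. Hence so is the number $n_t(\xi)$ of eigenvalues of $A(\xi)$ that exceed $t>0$. The identity $\delta A\delta^{-1}=A+\Lambda^*\Lambda$ exhibits $A(\frac\xi2)\oplus A(\frac{\xi+1}2)$ as a perturbation of $A(\xi)$ of rank at most one. Therefore $2\int n_t\leq\int n_t+1$, and letting $t\to0$ gives $\int m\leq1$.
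\end{remark}

\section{Examples}\label{examples}

In all of the examples, $\Gamma=\Z$ and $\alpha(n)=2n$. We identify $\widehat\Gamma$ with $[0,1)$, so that $Tx=2x\bmod1$.

\begin{example}
Let $\mu$ be Haar measure, let $m\equiv\infty$, and let $\wm(x)=\lfloor x^{-a}\rfloor$ with $a\geq0$. For every $a$ the consistency equation holds and filters of type $(m,\wm)$ exist. By Theorem \ref{range}, a GMRA with these multiplicities exists exactly when $a\geq1$. So the core space can have infinite multiplicity everywhere even though the multiplicity of the wavelet space is finite almost everywhere.
\end{example}

The next example shows that the eigenfilter test does not extend to case (3) of Theorem \ref{main}.

\begin{example}
Let $\mu$ be Haar measure and $m\equiv\infty$, and let $H$ be constantly equal to an isometry $X$ of $\ell^2$. Then $\wm\equiv\infty$, and $S_H$ is the tensor product of $f\mapsto f\circ T$ with $X$. The intersection of the ranges of its powers consists of the constant functions with values in $\bigcap X^n\ell^2$. So $H$ is pure exactly when $X$ is. If $X$ is a bilateral shift, then $H$ is not pure, and yet $S_H$ has no eigenvector. Deciding purity in this case thus includes deciding it for an arbitrary isometry.
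\end{example}

We end with two examples in which the measure is singular.

\begin{example}
For $0<q<1$, let $\mu_q$ be the measure under which the binary digits are independent and equal to $0$ with probability $q$. It is admissible and ergodic, with trivial tail, and $p$ equals $q$ on $[0,\frac12)$ and $1-q$ on $[\frac12,1)$. The filters for $m\equiv1$ are the functions $h$ with
\[
q\,|h(\tfrac x2)|^2+(1-q)\,|h(\tfrac{x+1}2)|^2=1.
\]
Such an $h$ gives a GMRA unless $h(x)=\lambda a(x)\overline{a(2x)}$ for a constant $\lambda$ and a function $a$, both of modulus one. For instance, $h=q^{-1/2}\chi_{[0,1/2)}$ gives an analogue of the Shannon MRA. Different values of $q$ give inequivalent GMRAs, and only $q=\frac12$ is covered by \cite{BFMP2}.
\end{example}

\begin{example}
Invariance of $\mu$ cannot be dropped from Corollary \ref{finite}. Let $\mu$ be an atomic measure whose atoms are the points in the saturation of one irrational number. This measure is admissible. Take $m\equiv\infty$ and $\wm\equiv1$. The sets $Z$ and $\widetilde Z$ in the proof of Proposition \ref{permutation} are now countable, and we build $\theta$ as an increasing union of finite partial injections covering $T$.

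Enumerate $Z$ and $Z\sqcup\widetilde Z$. At odd stages, give the next point of $Z\sqcup\widetilde Z$ a preimage, if it has none, using a point of $Z$ that has not yet appeared. At even stages, follow the orbit of the next point of $Z$ as far as it is defined. If it has not reached $\widetilde Z$, continue it through new points of $Z$ until it can be sent to an unused point of $\widetilde Z$. This is possible because the forward $T$-orbit is infinite and only finitely many points have been used. The result is a bijection with $Z_\infty$ empty. Its filter is pure, and so there is a GMRA with $m\equiv\infty$ and $\wm\equiv1$ over this measure.
\end{example}

\end{document}
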